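\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\W}{\mathbb W}
\newcommand{\C}{\mathcal C}\newcommand{\F}{\mathcal F}\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}\newcommand{\RR}{\mathcal R}\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\ka}{\kappa}\newcommand{\ld}{\lambda}
\newcommand{\ta}{\theta}\newcommand{\up}{\upsilon}\newcommand{\Ups}{\Upsilon}
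\newcommand{\G}{\Gamma}\newcommand{\dt}{\partial_t}
\newcommand{\x}{\mathbf x}\newcommand{\z}{\mathbf z}\newcommand{\dd}{\mathfrak d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Law}{Law}\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Weak universality for general potentials]
{Weak universality of the fractional hyperbolic $\Phi^4_3$-model
for general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 81T08, 35L71, 35R60}

\begin{abstract}
We prove global-in-time weak universality of the fractional hyperbolic
$\Phi^4_3$-model of any order $1<\al<\frac32$ for even potentials of class $C^5$.
The results of Liu-Tzvetkov-Wang (2023) and Liu (2026) are restricted to
polynomials and, in the singular regime $\al\le\frac98$, need a second positivity
condition. We remove both restrictions and show that the remaining positivity
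condition is sharp up to the case of equality. We also obtain a polynomial rate
and allow data out of equilibrium. The proof reduces the dynamical problem to a
fixed-time estimate under the Gibbs measure. It also shows that weak solutions
whose marginals are dominated by the Gibbs measure are unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\T^3=(\R/2\pi\Z)^3$ and $A=(1-\Delta)^\al$, and let $\xi$ be a space-time
white noise. The subject of this paper is the fractional hyperbolic
$\Phi^4_3$-model
\begin{equation}\label{limit}
\dt^2u+\dt u+Au+au+\ld\,\wick{u^3}=\sqrt2\,\xi ,\qquad \ld>0,\ a\in\R .
\end{equation}
Weak universality asserts that \eqref{limit} governs the large scales of weakly
nonlinear waves near a bifurcation, and that the microscopic potential enters
only through $\ld$ and $a$.

For singular parabolic equations, results of this kind go back to Hairer-Quastel
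\cite{HQ} and Hairer-Xu \cite{HX18}. Non-polynomial nonlinearities were treated
in \cite{GP16,FG,HX19}. For wave equations, Gubinelli-Koch-Oh \cite{GKO,GKO2}
obtained local-in-time results in the weak noise regime. The first global result
in the weakly nonlinear regime is due to Sun-Tzvetkov-Xu \cite{STzX}, on $\T^2$.
On $\T^3$, Liu-Tzvetkov-Wang \cite{LTzW} constructed the Gibbs measure and the
global dynamics of \eqref{limit} for $\al>1$, and proved weak universality for
$\al>\frac98$. Recently, Liu \cite{Liu} treated the range $1<\al\le\frac98$,
where the Gibbs measure is singular with respect to the Gaussian measure.

In \cite{STzX,LTzW,Liu} the potential is a polynomial, and the global problem
for general nonlinearities is left open in \cite[Remark 1.13]{Liu}. The main
theorem of \cite{Liu} also assumes a second positivity condition, which is absent
from \cite{STzX}. We improve that theorem as follows, in the whole range
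$1<\al<\frac32$.
\begin{itemize}
\item The potential is only $C^5$, and may grow exponentially.
\item The second positivity condition is removed.
\item Any convergent coupling of the initial data is allowed, and the data need
not be in equilibrium.
\item For suitably coupled Gibbs data, the convergence has a polynomial rate.
\end{itemize}

\subsection{The macroscopic model}
Throughout, $1<\al<\frac32$ and $\be=\frac32-\al\in(0,\frac12)$. Fix a compact,
convex, symmetric neighborhood $\mathcal D$ of $0$ in $\R^3$, and let $\pi_N$ be
the projection onto the frequencies in $N\mathcal D$. (In \cite{Liu},
$\mathcal D$ is the unit ball.) After rescaling, the weakly nonlinear model with
potential $V$ on the torus of side $2\pi N$ becomes
\begin{equation}\label{macro}
\dt^2u_N+\dt u_N+Au_N+\pi_NV_N'(\pi_Nu_N)=\sqrt2\,\xi,
\qquad V_N(z)=N^{4\be}V(N^{-\be}z);
\end{equation}
see \cite[Subsection 1.2]{Liu}. Comparing a sum with an integral gives
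\begin{equation}\label{sigma}
\sigma_N:=\frac1{(2\pi)^3}\sum_{n\in N\mathcal D}\jb n^{-2\al}
=\tilde\sigma N^{2\be}+c_\al+O(N^{2-2\al}),
\qquad \tilde\sigma=\frac1{(2\pi)^3}\int_{\mathcal D}\frac{dk}{|k|^{2\al}},
\end{equation}
where $c_\al=(2\pi)^{-3}\sum_{n\in\Z^3}\big(\jb n^{-2\al}
-\int_{n+[-1/2,1/2]^3}|k|^{-2\al}dk\big)$. The averaged potential is
$\jb V(z)=\E V(z+\sqrt{\tilde\sigma}g)$, with $g$ a standard Gaussian. Our
hypotheses are:
\begin{enumerate}
\item[(A1)] $V\in C^5(\R)$ is even, $V^{(k)}(z)=O(e^{\eps z^2})$ for
$0\le k\le5$ and every $\eps>0$, and $\liminf_{|z|\to\infty}V(z)>\jb V(0)$.
\item[(A2)] $\jb V''(0)=0$ and $\jb V^{(4)}(0)>0$.
\item[(A3)] $\jb V(z)>\jb V(0)$ for $z\ne0$.
\end{enumerate}
The parameters of the limit are
\begin{equation}\label{param}
\ld=\tfrac16\jb V^{(4)}(0),\qquad a=3\ld c_\al .
\end{equation}
For even polynomials with $\ld>0$, these are exactly the conditions (i) and (ii)
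of \cite{Liu}. We do not assume condition (iii) there, namely
$\jb V^{(4)}(z)>\jb V^{(4)}(0)$ for $z\neq0$. New examples include the polynomial
with $\jb V(z)=z^4-z^6+z^8$, and
\[
V(z)=\cosh z-\tfrac12e^{\tilde\sigma/2}z^2,\qquad
V(z)=\cos z+\tfrac12e^{-\tilde\sigma/2}z^2 .
\]

\subsection{Gibbs measure for the macroscopic model}
Let $\mu$ be the centered Gaussian measure with covariance $A^{-1}$ and $\mu_0$
the white noise measure on $\T^3$. For a measure $\nu$, write
$\vec\nu=\nu\otimes\mu_0$. Let $P_M$ be the projection onto
$\{|n|_\infty\le M\}$, let $\varsigma_M$ be the variance of $P_Mu(x)$ under
$\mu$, and let $H_k(\cdot\,;\sigma)$ be the Hermite polynomials. Set
\begin{align*}
d\varrho_N&\propto\exp\Big(-\int_{\T^3}V_N(\pi_Nu)\,dx\Big)d\mu,\\
d\rho_M&\propto\exp\Big(-\int_{\T^3}\Big[\frac a2H_2(P_Mu;\varsigma_M)
+\frac\ld4H_4(P_Mu;\varsigma_M)\Big]dx\Big)d\mu .
\end{align*}
The fractional $\Phi^4_3$-measure $\rho$ of \cite{LTzW} is the weak limit of the
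probability measures $\rho_M$.

\begin{theorem}\label{THM:meas}
Assume \textup{(A1)--(A3)} and \eqref{param}. Then $\varrho_N\to\rho$ weakly on
$H^{-\be-\eps}$ for every $\eps>0$. Moreover, there are $\ta>0$ and random
variables $u_{0,N}$, $u_0$ on one probability space, with laws $\varrho_N$,
$\rho$, such that $N^\ta\|u_{0,N}-u_0\|_{H^{\al-1/2}}\to0$ in probability.
\end{theorem}

If (A3) fails strictly, the partition function is known to diverge for
polynomial $V$; see \cite{STzX} and \cite[Proposition 1.3]{Liu}. We show that the
normalized measures then escape to infinity.

\begin{proposition}\label{PROP:non}
Assume \textup{(A1)}, and that $\jb V(z_0)<\jb V(0)$ for some $z_0$. Then
$\varrho_N(\|u\|_{H^{-1/2}}\le R)\to0$ for every $R>0$.
\end{proposition}

\subsection{Dynamical convergence}
Write $\vec u=(u,\dt u)$, $\vec H^r=H^r\times H^{r-\al}$ and
\[
\NN_M(u)=aP_Mu+\ld P_MH_3(P_Mu;\varsigma_M).
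\]
It is proved in \cite{LTzW} (see also \cite[Theorem 1.9]{Liu}) that, for
$\vec\rho$-almost all data, the solutions of
\begin{equation}\label{trunc}
\dt^2w+\dt w+Aw+\NN_M(w)=\sqrt2\,\xi
\end{equation}
converge almost surely in $C(\R_+;\vec H^{-\be-\eps})$, and that the limit
preserves $\vec\rho$. We call this limit the \emph{canonical solution} of
\eqref{limit}. Our main result is the following.

\begin{theorem}\label{THM:dyn}
Let $1<\al<\frac32$ and assume \textup{(A1)--(A3)} and \eqref{param}. Let
$\vec u_{0,N}$, $\vec u_0$ be independent of $\xi$, with
$\vec u_{0,N}\to\vec u_0$ in probability in $\vec H^{-1}$. Assume that
\[
\Law(\vec u_{0,N})=f_N\,\vec\varrho_N,\qquad
\lim_{R\to\infty}\sup_N\int_{\{f_N>R\}}f_N\,d\vec\varrho_N=0 .
\]
Then $\Law(\vec u_0)\ll\vec\rho$. Let $\vec u_N$ solve \eqref{macro} with data
$\vec u_{0,N}$, and let $\vec u$ be the canonical solution with data $\vec u_0$.
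Then the following hold for all $T,\eps>0$.
\begin{enumerate}
\item[(i)] $\vec u_N\to\vec u$ in probability in $C([0,T];\vec H^{-\be-\eps})$.
\item[(ii)] If $N^{\ta_0}\|\vec u_{0,N}-\vec u_0\|_{\vec H^{-1}}\to0$ in
probability for some $\ta_0>0$, then there is $\ta_1=\ta_1(\al,\eps,\ta_0)>0$
such that
$N^{\ta_1}\|\vec u_N-\vec u\|_{C([0,T];\vec H^{-\be-\eps})}\to0$ in probability.
\end{enumerate}
\end{theorem}

By Theorem \ref{THM:meas}, part (ii) applies to suitably coupled Gibbs data
($f_N=1$). Our method also gives uniqueness without any ansatz for the solution.

\begin{theorem}\label{THM:uniq}
Let $1<\al<\frac32$, $\ld>0$ and $a\in\R$. Along dyadic $M$, each Fourier
coefficient of $\NN_M(u)$ converges in $L^1(\rho)$; call the limit $\NN(u)$. Let
$\vec u$ be a continuous distribution-valued process on $[0,T]$, adapted to a
filtration for which $\xi$ is a white noise. Assume that
$\Law(\vec u(t))\le C_0\vec\rho$ for all $t$ and some constant $C_0$. Then
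\begin{equation}\label{weak}
\dt^2u+\dt u+Au+\NN(u)=\sqrt2\,\xi
\end{equation}
holds for each Fourier coefficient if and only if $\vec u$ is the canonical
solution with data $\vec u(0)$.
\end{theorem}

We describe the proof of Theorem \ref{THM:dyn}. In \cite{Liu}, one expands $u_N$
into stochastic objects and estimates them by lattice counting, and this uses
that $V$ is a polynomial. We never expand $u_N$. We compare $P_Mu_N$, for
$1\ll M\ll N$, with the flow of \eqref{trunc}. The error is a time integral of
\[
\big\langle V_N'(\pi_Nu_N(t))-\NN_M(u_N(t)),\,\psi_t\big\rangle ,
\]
where $\psi_t$ is a derivative of the \emph{cubic} flow. The first factor is not
small in the norm dual to that of $\psi_t$. However, $\psi_t$ depends only on
$P_M\vec u_N(t)$ and on the future noise, and the leading part of the first
factor is centered given the low frequencies. In equilibrium, its conditional
variance is a property of the Gibbs measure alone, and is about $M^{6-6\al}$.
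Thus all dispersive analysis concerns the cubic equation, and the estimates
involving $V$ are static.

This strategy is in the spirit of the DiPerna-Lions theory \cite{DL,AF}, of the
Mori-Zwanzig projection \cite{CHK}, and of the approach to KPZ universality
through the Boltzmann-Gibbs principle and energy solutions \cite{GJ,GP16,GP18}.
The static part uses the variational method and the shift of the drift of
Barashkov-Gubinelli \cite{BG}, as do \cite{LTzW,Liu}. The partial chaos expansion
for non-polynomial functions comes from \cite{FG}. For bounds on stochastic
objects by the Poincar\'e inequality, see \cite{LOTT}.

\begin{remark}
We take $P_M$ to be the cube projection, as in \cite{LTzW}. The proofs are the
same with balls, for which Lemma \ref{LEM:LTW} below is recorded in
\cite[Subsection 6.3 and Lemma 6.2]{Liu} when $\al\le\frac98$. Step 1 of
Subsection \ref{SUB:final} also reproves convergence in probability of
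\eqref{trunc} along dyadic $M$, for all $\ld>0$ and $a\in\R$. Hence the
normalization $\ld=1$, $a=0$ of \cite{LTzW} plays no role.
\end{remark}

\begin{remark}
The endpoint $\al=1$ remains open; see \cite{BDNY} for the cubic equation. The
conditional variance above is not small in that case. We also do not treat
$\ld=0$, where \eqref{limit} is linear, or equality in (A3). The exponents in
the rates are not optimized.
\end{remark}

\section{Notations and preliminary lemmas}

The integer $N$ is always large, and $K,L,M$ are dyadic. We fix
$0<\ka<\frac12\min(\be,\al-1)$ and $s=\al-\frac12$. Note that $\be+\ka<\frac12$.
The letter $\ta>0$ denotes a small exponent depending only on $\al$. The letter
$\K$ denotes a random variable $\ge1$, each of whose moments is bounded uniformly
in $N$, $M$ and $t$. Both may change from line to line. The pairing
$\jb{\cdot,\cdot}$ is that of $L^2(\T^3)$, and
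$\|\nu\|_{\rm TV}=\sup_{|f|\le1}|\int f\,d\nu|$.

\subsection{Sobolev and Besov spaces}
Let $\C^r=B^r_{\infty,\infty}$. For $0<r<r'<1$, we have the standard estimates
(see \cite{BCD})
\begin{gather}
|\jb{g,f}|\lesssim\|g\|_{\C^{-r}}\min\big(\|f\|_{B^{r'}_{1,\infty}},\,
\|f\|_{L^1}^{1-r}\|f\|_{W^{1,1}}^r\big),\qquad
\|fg\|_{\C^{-r}}\lesssim\|f\|_{\C^{r'}}\|g\|_{\C^{-r}},\label{dual}\\
\|P_{K'}(gP_Kf)\|_{L^2}\lesssim\max(K,K')^r\|g\|_{\C^{-r}}\|f\|_{L^2}.
\label{mult}
\end{gather}
The last one holds because only frequencies $\lesssim K+K'$ of $g$ contribute.
The space $B^r_{p,\infty}$ is normed by
$\|f\|_{L^p}+\sup_h|h|^{-r}\|f(\cdot+h)-f\|_{L^p}$, so H\"older's inequality
gives a Leibniz rule. Put
\[
\G(f)=(1+\|f\|_{H^1})^2(1+\|f\|_{\C^{-1/2}})^3,\qquad
B_p=B^{3/p-1/2}_{p,\infty}.
\]
Interpolating each Littlewood-Paley block between $L^2$ and $L^\infty$ gives
\begin{equation}\label{Bp}
\|f\|_{B_p}^p\lesssim\G(f),\qquad p=3,4,5 .
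\end{equation}
For these $p$ we also have $\C^{1/2}\subset B_p\subset L^p$. Finally,
$H^1\subset\C^{-1/2}$ and $H^\al\subset L^{3/\be}\subset\C^{-\be}$.

\subsection{Covariance and convolution estimates}
\begin{lemma}\label{LEM:cov}
Let $C_N(x)=(2\pi)^{-3}\sum_{n\in N\mathcal D}\jb n^{-2\al}e^{in\cdot x}$. Then
$|C_N(x)|\lesssim(|x|+N^{-1})^{-2\be}$ on $[-\pi,\pi]^3$. Moreover, for
$j=1,2,3$ and $M_1,\dots,M_j\ge1$,
\begin{equation}\label{conv}
\sup_n\sum_{n_1+\dots+n_j=n}\ \prod_{i=1}^j
\jb{n_i}^{-2\al}\mathbf 1_{\jb{n_i}\ge M_i}
\lesssim\prod_{i=1}^jM_i^{2\be-3/j}.
\end{equation}
\end{lemma}

\begin{proof}
Trivially $|C_N|\lesssim N^{2\be}$, and the frequencies $|n|\lesssim|x|^{-1}$
contribute $O(|x|^{-2\be})$. Choose $i$ with $|x_i|\sim|x|$. Split the part of
$N\mathcal D$ where $K/2<|n|_\infty\le K$ into $O(K^2)$ segments parallel to the
$i$th axis. By summation by parts, each contributes $O(K^{-2\al}|x|^{-1})$. Since
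$\al>1$, the sum over $K\gtrsim|x|^{-1}$ is $O(|x|^{2\al-3})$. The bound
\eqref{conv} is Young's inequality with all factors in $\ell^{j/(j-1)}$.
\end{proof}

\subsection{Fourier restriction norm method}
Let $\|f\|_{X^{r,b}}=\|\jb n^r\jb{|\tau|-(\jb n^{2\al}-\frac14)^{1/2}}^b
\hat f(\tau,n)\|_{\ell^2_nL^2_\tau}$, and let $X^{r,b}_J$ be the restriction space
on an interval $J=[t_0,t_1]$. For a small $\dl>0$, set
$X_J=X_J^{s,1/2+\dl}$ and $\vec X_J=X_J\times X_J^{-1/2,1/2+\dl}$. Let $\vec S$
be the propagator and $\I_{t_0}$ the Duhamel operator of $\dt^2+\dt+A$, and let
$\vec\I_{t_0}=(\I_{t_0},\dt\I_{t_0})$. For $|J|\le1$ we have
\begin{equation}\label{lin}
\begin{aligned}
\|\vec f\|_{C(J;\vec H^s)}&\lesssim\|\vec f\|_{\vec X_J},&
\|\vec S(\cdot-t_0)\x\|_{\vec X_J}&\lesssim\|\x\|_{\vec H^s},\\
\|\vec\I_{t_0}F\|_{\vec X_J}&\lesssim|J|^\dl\|F\|_{X_J^{-1/2,-1/2+2\dl}},\quad&
\|f\|_{L^4(J\times\T^3)}&\lesssim\|f\|_{X_J^{1/2,1/2-2\dl}};
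\end{aligned}
\end{equation}
see \cite[Section 2]{LTzW} or \cite[Lemmas 2.6--2.9 and 2.12]{Liu}. Given $M$, a
function $q$ and $0\le k\le3$, define the seminorm
\[
[q]_{k,I}=\sup\|\vec\I_{t_0}P_M(qf_1\cdots f_k)\|_{\vec X_J},
\]
where the supremum is over $J=[t_0,t_1]\subset I$ and $f_i=P_Mf_i$ with
$\|f_i\|_{X_J}\le1$. It is zero if $|I|=0$, and it increases with $I$. For
$f=P_Mf$, $|I|\le1$ and $0<r<\frac12$, uniformly in $M$,
\begin{equation}\label{semi}
\begin{gathered}
{}[qf]_{k-1,I}\le[q]_{k,I}\|f\|_{X_I},\qquad [1]_{3,I}\lesssim|I|^\dl,\\
[q]_{k,I}\lesssim|I|^\dl\|q\|_{L^\infty(I;\C^{-r})}\quad(k\le2).
\end{gathered}
\end{equation}
The first bound is clear. For the others, use \eqref{lin} and test against
$f_0\in X^{1/2,1/2-2\dl}$. The second is then H\"older's inequality in $L^4$. For
the third, use \eqref{dual}, and estimate $f_0f_1f_2$ in
$L^1_tB^{1/2}_{1,\infty}$ by placing the differenced factor in $L^2_tH^{1/2}$ and
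the others in $L^4_{t,x}$.

The next lemma is the only probabilistic input from the theory of the cubic
equation. It is contained in \cite[Lemma 5.2]{LTzW}, with $s=\al-\frac12$.

\begin{lemma}\label{LEM:LTW}
Let $X$ solve $\dt^2X+\dt X+AX=\sqrt2\xi$ with data of law $\vec\mu$ independent
of $\xi$. Set $X_M=P_MX$, $\wick{X_M^k}=H_k(X_M;\varsigma_M)$ and
$Y_M=P_M\I_0(\wick{X_M^3})$. If $\dl$ is small, then
\begin{gather*}
\|X_M\|_{L^\infty([0,1];\C^{-\be-\ka})}+\|Y_M\|_{L^\infty([0,1]\times\T^3)}
+[\wick{X_M^2}\,Y_M]_{0,[0,1]}+[X_MY_M^2]_{0,[0,1]}\le\K,\\
\sup_{I\subset[0,1]}|I|^{-\dl}\big([\wick{X_M^2}]_{1,I}+[X_MY_M]_{1,I}\big)\le\K .
\end{gather*}
\end{lemma}

\subsection{Tools from stochastic analysis}
Let $B$ be a cylindrical Brownian motion on $L^2(\T^3)$ for a filtration
$(\F_t)_{t\ge0}$. We reveal the frequencies one shell at a time. With
$L=2^{\lfloor t\rfloor}$ and $P_{1/2}:=0$, set
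\[
\Sigma_t=A^{-1/2}(P_L-P_{L/2}),\qquad W=\int_0^\infty\Sigma_t\,dB_t,\qquad
\mathfrak I(\vartheta)=\int_0^\infty\Sigma_t\vartheta_t\,dt .
\]
Then $\Law(W)=\mu$ and $\|\mathfrak I(\vartheta)\|_{H^\al}\le\|\vartheta\|$,
where $\|\cdot\|$ is the norm of $L^2(\R_+\times\T^3)$. Write $W_N=\pi_NW$. For
$t_M=1+\log_2M$, the field $P_MW$ is $\F_{t_M}$-measurable and $(1-P_M)W$ is
independent of $\F_{t_M}$.

A \emph{control} at level $N$ is a progressively measurable
$\vartheta=\pi_N\vartheta$ with $\E\|\vartheta\|^2<\infty$, on some filtered space
carrying such a $B$. The following is F\"ollmer's representation of the relative
entropy; see \cite[Proposition 1 and Theorem 2]{Lehec}.

\begin{lemma}\label{LEM:Fo}
For every control,
$\Ent(\Law(W+\mathfrak I(\vartheta))\,|\,\mu)\le\frac12\E\|\vartheta\|^2$. If
$d\nu/d\mu$ is a bounded function of $\pi_Nu$, then there is a control with
$\Law(W+\mathfrak I(\vartheta))=\nu$ for which equality holds.
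\end{lemma}

We also use the Gaussian Poincar\'e inequality \cite[Theorem 2.2]{Pisier}. For a
Hilbert-valued functional $F$ of $B$, with Malliavin derivative $DF$, it reads
\begin{equation}\label{poin}
\|F-\E F\|_{L^p(\Omega)}\lesssim_p\big\|\|DF\|_{\rm HS}\big\|_{L^p(\Omega)},
\qquad2\le p<\infty .
\end{equation}

\section{Convergence of the Gibbs measures}

\subsection{Main setup}
Subtracting a constant, assume $\jb V(0)=0$. By (A1), there are $c_0,\ell_0>0$
with $V(z)\ge c_0$ for $|z|\ge\ell_0$. Let $\phi$ be smooth and non-increasing,
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\ell\ge\ell_0$ put
\[
V^\ell(z)=c_0+\phi(|z|-\ell)(V(z)-c_0),\qquad\text{so that }
V^{\ell_0}\le V^\ell\le V .
\]
By (A1), we can choose $\ell_N\le\log N$ with $\ell_N^2/\log N\to\infty$ so slowly
that $v_N=V^{\ell_N}$ satisfies $\Lambda:=1+\|v_N\|_{C^5}=N^{o(1)}$. We treat two
families of potentials together:
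\begin{enumerate}
\item[(a)] $U_N(z)=N^{4\be}v_N(N^{-\be}z)$;
\item[(b)] $U_N=\frac a2H_2(\cdot\,;\varsigma_N)+\frac\ld4H_4(\cdot\,;\varsigma_N)$,
with $\pi_N=P_N$.
\end{enumerate}
All statements on family (b) alone hold for any $\ld>0$ and $a\in\R$. Let
\[
\mathcal U_N(u)=\int_{\T^3}U_N(\pi_Nu)\,dx,\qquad
d\nu_N=\mathcal Z_N^{-1}e^{-\mathcal U_N}d\mu .
\]
In case (b), $\nu_N=\rho_N$. In both cases $U_N$ is even, and
\begin{equation}\label{UN}
\|U_N^{(5)}\|_{L^\infty}\le\Lambda N^{-\be},\quad
\E U_N''(W_N)=a+O(N^{-\ta}),\quad \E U_N^{(4)}(W_N)=6\ld+O(N^{-\ta}).
\end{equation}
Indeed, in case (a), replacing $v_N$ by $V$ changes these expectations by
$O(N^{-1})$. The functions $\sigma\mapsto\E V^{(k)}(\sqrt\sigma g)$ are smooth. For
$k=2$, the value at $\tilde\sigma$ is $0$ and the derivative is $3\ld$. So
\eqref{UN} follows from \eqref{sigma}.

\subsection{Regularity of stochastic terms}
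For $0\le k\le3$ let $\W_{k,N}=U_N^{(4-k)}(W_N)$, and set
\[
\W_0=6\ld,\quad\W_1=6\ld W,\quad\W_2=3\ld\,\wick{W^2}+a,\quad
\W_3=\ld\,\wick{W^3}+aW .
\]

\begin{lemma}\label{LEM:W}
For $k=0,1,2$, $p<\infty$ and deterministic $\varphi\in L^2$,
\begin{gather}
\|\W_k\|_{\C^{-k\be-\ka}}+N^\ta\|\W_{k,N}-\W_k\|_{\C^{-k\be-\ka}}\le\K,\qquad
\|\W_{3,N}\|_{\C^{-2\be-\ka}}\le N^\be\K,\label{W1}\\
\|\jb{\W_3,\varphi}\|_{L^p(\Omega)}
+N^\ta\|\jb{\W_{3,N}-\W_3,\varphi}\|_{L^p(\Omega)}\lesssim_p\|\varphi\|_{L^2}.
\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
Write
\[
\W_{k,N}=\sum_{j=0}^k\frac1{j!}\E\big[U_N^{(4-k+j)}(W_N)\big]H_j(W_N;\sigma_N)
+r_k(W_N).
\]
The odd derivatives of $U_N$ have mean zero, and the other coefficients are given
by \eqref{UN}. For the sum, the first bound in \eqref{W1} is therefore the usual
convergence of Wick powers, and \eqref{W2} follows from \eqref{conv} and
hypercontractivity.

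We have $\E r_k^{(j)}(W_N)=0$ for $j\le k$, and $r_k^{(k+1)}=U_N^{(5)}$. Apply
\eqref{poin} $k+1$ times. Since $N^{-2\be}|C_N(x)|\lesssim(N|x|)^{-\ka}$ by Lemma
\ref{LEM:cov}, we get
\begin{align*}
\|\jb{r_k(W_N),\varphi}\|_{L^p(\Omega)}^2
&\lesssim\Lambda^2N^{-2\be}\iint|\varphi(x)\varphi(x')|\,|C_N(x-x')|^{k+1}\\
&\lesssim\Lambda^2N^{-\ka}\iint|\varphi(x)\varphi(x')|\,|x-x'|^{-2k\be-\ka}.
\end{align*}
As $6\be+\ka<3$, the last integral is $O(\|\varphi\|_{L^2}^2)$, which completes
\eqref{W2}. It is $O(K^{2k\be+\ka})$ if $\varphi$ is a Littlewood-Paley kernel at
frequency $K$. Bernstein's inequality with large $p$ then completes the first
bound in \eqref{W1}. For the second, argue in the same way with
$|C_N(x)|^3\lesssim N^{2\be}|x|^{-4\be}$, both for $r_3$ and for $H_3$.
\end{proof}

Define
\[
\zeta_{N,t}=\Sigma_t\pi_N\E[\W_{3,N}|\F_t],\qquad
\dot Z_{N,t}=\Sigma_t\zeta_{N,t},\qquad \Pi_{N,t}=\W_{2,N}\dot Z_{N,t},
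\]
and let $Z_N=\int_0^\infty\dot Z_{N,t}\,dt$ and
$\Pi_N=\int_0^\infty\Pi_{N,t}\,dt=\W_{2,N}Z_N$. The objects
$\dot Z_t,\Pi_t,Z,\Pi$ are defined likewise from $\W_2,\W_3$, without $\pi_N$. We
refer to them as the case $N=\infty$.

\begin{lemma}\label{LEM:Z}
For $N\le\infty$ and $L=2^{\lfloor t\rfloor}$,
\begin{equation}\label{Z1}
\|\dot Z_{N,t}\|_{L^\infty}\le\K L^{\frac32-2\al+\ka},\qquad
\|P_{4L}\Pi_{N,t}\|_{H^{-1/2}}+\|\Pi_{N,t}\|_{H^{-1}}\le\K L^{-\ta}.
\end{equation}
Consequently, for $M\le\infty$,
\begin{equation}\label{Z2}
\begin{aligned}
\|P_MZ_N\|_{\C^s\cap H^s}+\|\Pi_N\|_{H^{-1}}&\le\K,\\
\|P_M(Z_N-Z)\|_{\C^s\cap H^s}+\|\Pi_N-\Pi\|_{H^{-1}}&\le\K N^{-\ta}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\Sigma_t^2\pi_N$ has $L^2$-norm $O(L^{3/2-2\al})$. So the first
bound follows from \eqref{W2} and Bernstein's inequality.

For the second, let $N<\infty$. The functional $\Pi_{N,t}$ is odd in $B$, hence
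centered. Its derivative in the direction $\vartheta$ is
$T_1\pi_N\mathfrak I(\vartheta)+T_2\pi_N\mathfrak I(\mathbf 1_{[0,t]}\vartheta)$,
where
\[
T_1h=\W_{1,N}\dot Z_{N,t}h,\qquad
T_2h=\W_{2,N}\Sigma_t^2\pi_N\big(\E[\W_{2,N}|\F_t]\,h\big).
\]
By \eqref{mult} and \eqref{W1}, the norms of $P_{4L}T_1P_K$ and $P_{4L}T_2P_K$ on
$L^2$ are at most $\K\max(K,L)^{1/2}L^{3/2-2\al+\ka}$ and
$\K L^{1-2\al}\max(K,L)$, respectively. Both are at most
$\K L^{2-2\al+\ka}\max(1,K/L)$. An operator between the shells $K$ and $K'$ has
rank $O(\min(K,K')^3)$. Hence
\[
\|P_{4L}T_i\|_{{\rm HS}(H^\al;H^{-1/2})}
\le\K L^{2-2\al+\ka}\sum_{K'\le4L}\sum_K
\frac{\min(K,K')^{3/2}\max(1,K/L)}{(K')^{1/2}K^{\al}}\le\K L^{-\ta},
\]
because each summand is at most $4K^{1-\al}$. Now \eqref{poin} gives the bound on
$P_{4L}\Pi_{N,t}$. By \eqref{mult},
\[
\|(1-P_{4L})\Pi_{N,t}\|_{H^{-1}}
\le\K\sum_{K>4L}K^{2\be+\ka-1}\|\dot Z_{N,t}\|_{L^2}\le\K L^{-\ta}.
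\]
If $P_L\pi_N=P_L$, then Lemma \ref{LEM:W} and \eqref{dual} give
\[
\|\dot Z_{N,t}-\dot Z_t\|_{\C^s\cap H^s}+\|\Pi_{N,t}-\Pi_t\|_{H^{-1}}
\le\K LN^{-\ta}.
\]
Thus \eqref{Z1} extends to $N=\infty$. Since $s+\frac32-2\al+\ka<0$, integrating
\eqref{Z1} gives the first line of \eqref{Z2}. For the second, use the last
display when $L\le N^{\ta/2}$, and \eqref{Z1} otherwise.
\end{proof}

For $\up\in H^1$, set $\RR_N(\up)=U_N'(W_N-Z_N+\up)-\W_{3,N}$ and
\[
\RR(\up)=\W_2\up-\Pi+3\ld W(\up-Z)^2+\ld(\up-Z)^3 .
\]

\begin{lemma}\label{LEM:R}
Almost surely, for all $\up,\varphi\in H^1$,
\[
|\jb{\RR(\up),\varphi}|+N^\ta|\jb{\RR_N(\up)-\RR(\up),\varphi}|
\le\K\,(\G(\up)+\G(\varphi)).
\]
\end{lemma}

\begin{proof}
With $\Theta=\up-Z_N$, Taylor's formula gives
\[
\RR_N(\up)=\W_{2,N}\up-\Pi_N+\tfrac12\W_{1,N}\Theta^2+\tfrac16\W_{0,N}\Theta^3
+O(\Lambda N^{-\be}\Theta^4).
\]
By \eqref{Bp}, \eqref{Z2} and the Leibniz rule, the norms
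\[
\|\up\varphi\|_{W^{1,1}},\quad\|\varphi\|_{H^1},\quad
\|\Theta^2\varphi\|_{B^{1/2}_{1,\infty}},\quad
\|\Theta^3\varphi\|_{B^{1/4}_{1,\infty}},\quad\|\Theta^4\varphi\|_{L^1}
\]
are at most $\K(\G(\up)+\G(\varphi))$. Replacing one factor $\Theta$ by $Z_N-Z$
gains $N^{-\ta}$. We conclude by \eqref{dual}, \eqref{W1} and \eqref{Z2}.
\end{proof}

\subsection{Coercivity and tail estimates}
Define
\begin{align*}
j_N(\up)&=\int_0^1\jb{\RR_N(r\up),\up}\,dr\\
&=\int_{\T^3}\big[U_N(W_N-Z_N+\up)-U_N(W_N-Z_N)-\W_{3,N}\up\big]dx,
\end{align*}
and $j(\up)=\int_0^1\jb{\RR(r\up),\up}\,dr$. By Lemma \ref{LEM:R},
\begin{equation}\label{jdiff}
|j(\up)|+N^\ta|j_N(\up)-j(\up)|\le\K\,\G(\up).
\end{equation}
Hypothesis (A3) enters only through the next lemma.

\begin{lemma}\label{LEM:coer}
Almost surely, $j_N(\up)\ge-\frac14\|\up\|_{H^1}^2-\K$ for all $\up\in H^1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Terms of degree at most three.} Set
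\[
\mathcal T(f)=\jb{\RR_N(0),f}+\tfrac12\jb{U_N''(W_N-Z_N),f^2}
+\tfrac16\jb{U_N'''(W_N-Z_N),f^3}.
\]
The three coefficients are bounded by $\K$ in $H^{-1}$, $\C^{-2\be-\ka}$ and
$\C^{-1/2}$, respectively. For the first, this is Lemma \ref{LEM:R}. For the
others, expand in $Z_N$ and use \eqref{dual}, \eqref{UN}, \eqref{W1} and
\eqref{Z2}. Let $e=1+\|f\|_{H^1}^2+\|f\|_{L^4}^4$. Then
$\|f^2\|_{W^{1,1}}+\|f^3\|_{L^1}\lesssim e^{3/4}$ and
$\|f^3\|_{W^{1,1}}\lesssim e$. By \eqref{dual},
\begin{equation}\label{Tf}
|\mathcal T(f)|\le\K\big(1+\|f\|_{H^1}^2+\|f\|_{L^4}^4\big)^{7/8}.
\end{equation}
In case (b), $j_N(\up)=\frac\ld4\|\up\|_{L^4}^4+\mathcal T(\up)$, and Young's
inequality finishes the proof.

In case (a), let $\chi(y)=\max(-1,\min(y,1))$ and
\[
F(z,y)=v_N(z+y)-\sum_{k=0}^3\frac1{k!}v_N^{(k)}(z)\chi(y)^k .
\]
Write $\mathsf w=N^{-\be}W_N$, $\mathsf b=N^{-\be}(W_N-Z_N)$,
$\mathsf y=N^{-\be}\up$ and $\tilde\up=N^\be\chi(\mathsf y)$. Then
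\begin{equation}\label{jsplit}
j_N(\up)=N^{4\be}\int_{\T^3}F(\mathsf b,\mathsf y)\,dx+\mathcal T(\tilde\up)
-\jb{\W_{3,N},\up-\tilde\up}.
\end{equation}
The ratio $\tilde F=F/\chi^4$ equals
$\frac16\int_0^1(1-r)^3v_N^{(4)}(z+ry)\,dr$ for $|y|\le1$, and $F$ for $|y|\ge1$.
Hence it is $C\Lambda$-Lipschitz in $(z,y)$. Also,
$|\partial_yF|\lesssim\Lambda|\chi(y)|^3$.

\smallskip\noindent
\textbf{Step 2: The mean of $F$.} Let $\bar v(y)=\E v_N(\mathsf w(0)+y)$. This
function is even and converges to $\jb V$ in $C^4_{\rm loc}$. We have
\[
\E F(\mathsf w,y)=\bar v(y)-\bar v(0)-\tfrac12\bar v''(0)\chi(y)^2,
\qquad\bar v(0),\ \bar v''(0)\to0 .
\]
It follows that $\E\tilde F(\mathsf w,y)\ge4c$ for all $y$, with $c>0$
independent of $N$. For small $|y|$, use Taylor's formula and (A2). For large
$|y|$, use $v_N\ge V^{\ell_0}$, which gives $\bar v(y)\ge c_0/2$. On the
remaining compact set, use (A3).

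\smallskip\noindent
\textbf{Step 3: Averaging over cubes.} Split $\T^3$ into equal cubes $Q$ of side
$\sim N^{-1/2}$. Since $H^\al\subset L^{3/\be}$, we have
$|Q|^{-1}\int_Q|\pi_Nh|\lesssim N^{\be/2}\|h\|_{H^\al}$. So
$|Q|^{-1}\int_Q\tilde F(\mathsf w,y)$ is a $C\Lambda N^{-\be/2}$-Lipschitz function
of $W$ for the Cameron-Martin norm. By Gaussian concentration, it is below
$\frac72c$ with probability at most $e^{-N^{\be/2}}$. Take a union bound over $Q$
and $y\in N^{-1}\Z\cap[-N,N]$. Outside an event of probability $O(N^{-p})$ for
every $p$, we also have
\begin{equation}\label{good}
\|\mathsf b\|_{L^\infty}\le N/2,\qquad\|Z_N\|_{L^\infty}\le N^{\be/2},\qquad
\|\W_{3,N}\|_{\C^{-2\be-\ka}}\le N^{3\be/2}.
\end{equation}
Then $\tilde F(\mathsf b,y)$ is constant in $y$ on each side of $[-N,N]$, and
$|\tilde F(\mathsf b,y)-\tilde F(\mathsf w,y)|\lesssim\Lambda N^{-\be/2}$. We
obtain an event $\Omega_N$, with $\PP(\Omega_N^c)=O(N^{-p})$ for every $p$, on
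which \eqref{good} holds and
\begin{equation}\label{cube}
\int_QF(\mathsf b,y)\,dx\ge2c|Q|\chi(y)^4\qquad\text{for all $Q$ and all }y\in\R .
\end{equation}

\smallskip\noindent
\textbf{Step 4: Conclusion.} Let $\bar{\mathsf y}$ equal the average of
$\mathsf y$ on each cube. Pointwise,
\[
|F(\mathsf b,\mathsf y)-F(\mathsf b,\bar{\mathsf y})|
+|\chi(\mathsf y)^4-\chi(\bar{\mathsf y})^4|
\lesssim\Lambda|\mathsf y-\bar{\mathsf y}|
\big(\chi(\mathsf y)^4+\chi(\bar{\mathsf y})^4\big)^{1/2}.
\]
On $\Omega_N$, use \eqref{cube} for $\bar{\mathsf y}$, Young's inequality, and the
Poincar\'e inequality on each cube:
\begin{align*}
N^{4\be}\int F(\mathsf b,\mathsf y)
&\ge c\|\tilde\up\|_{L^4}^4-C\Lambda^2N^{4\be}\|\mathsf y-\bar{\mathsf y}\|_{L^2}^2\\
&\ge c\|\tilde\up\|_{L^4}^4-C\Lambda^2N^{2\be-1}\|\up\|_{H^1}^2 .
\end{align*}
The function $\up-\tilde\up$ vanishes outside a set of measure at most
$N^{-4\be}\|\tilde\up\|_{L^4}^4$. Hence, by \eqref{dual} and \eqref{good},
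\[
|\jb{\W_{3,N},\up-\tilde\up}|\lesssim N^{3\be/2}\|\up-\tilde\up\|_{W^{1,1}}
\lesssim N^{-\be/2}\|\tilde\up\|_{L^4}^2\|\up\|_{H^1}.
\]
Since $2\be<1$ and $\|\tilde\up\|_{H^1}\le\|\up\|_{H^1}$, the claim on $\Omega_N$
follows from \eqref{Tf} and \eqref{jsplit}. On $\Omega_N^c$, the bound
$\|v_N\|_{C^1}\le\Lambda$ gives $j_N(\up)\ge-\frac14\|\up\|_{L^2}^2-N^4$. Finally,
$N^4\mathbf 1_{\Omega_N^c}\le\K$.
\end{proof}

For a control $\eta$, put $\Ups=\mathfrak I(\eta)$ and
$\J_N(\eta)=\E[j_N(\Ups)+\frac12\|\eta\|^2]$. Since $\eta$ is adapted,
$\E\int\jb{\eta_t,\zeta_{N,t}}dt=\E\jb{\Ups,\W_{3,N}}$. So, for
$\vartheta=\eta-\zeta_N$,
\[
\E\big[\mathcal U_N(W+\mathfrak I(\vartheta))+\tfrac12\|\vartheta\|^2\big]
=\J_N(\eta)+c_N,\qquad
c_N=\E\big[\mathcal U_N(W-Z_N)+\tfrac12\|\zeta_N\|^2\big].
\]
We never need to estimate $c_N$. With $m_N=-\log\mathcal Z_N-c_N$, Lemma
\ref{LEM:Fo} gives
\begin{equation}\label{ent}
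\Ent\big(\Law(W-Z_N+\Ups)\,|\,\nu_N\big)\le\J_N(\eta)-m_N ,
\end{equation}
with equality for the controls in the second part of that lemma. Taking $\eta=0$
shows $m_N\le0$. Lemma \ref{LEM:coer} gives
$\J_N(\eta)\ge\frac14\E\|\eta\|^2-C$.

Let $\A$ be an event depending on $\pi_Nu$, with $\nu_N(\A)>0$. The measure
$\nu_N(\cdot\,|\A)$ has entropy $\log(1/\nu_N(\A))$ relative to $\nu_N$. Hence
there is a control such that
\begin{equation}\label{tilt}
W-Z_N+\Ups\in\A\ \text{ a.s.},\qquad
\E\|\Ups\|_{H^\al}^2\le C+4\log\frac1{\nu_N(\A)} .
\end{equation}

\begin{lemma}\label{LEM:tail}
Let $\eps>0$ and $P_M\pi_N=P_M$. Under $\nu_N$, all moments of
\[
\|\pi_Nu\|_{\C^{-\be-\eps}},\qquad\|P_Mu\|_{\C^{-\be-\eps}},\qquad
\|U_N'(\pi_Nu)\|_{H^{-2}}
\]
are bounded uniformly in $N$ and $M$. In case \textup{(a)}, for every $p$,
\begin{equation}\label{sup}
\nu_N\big(\|\pi_Nu\|_{L^\infty}\ge\tfrac12\ell_NN^\be\big)=O(N^{-p}),\qquad
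\text{and}\qquad\|\nu_N-\varrho_N\|_{\rm TV}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(u)$ be one of the three quantities. By Lemmas
\ref{LEM:W}--\ref{LEM:R}, the standard Gaussian bounds for $W_N$ and $P_MW$, and
$H^\al\subset\C^{-\be}$, we have
$\Psi(W-Z_N+\Ups)\le\K(1+\|\Ups\|_{H^\al})^5$. Apply \eqref{tilt} to
$\A=\{\Psi>r\}$, and take fifth roots and expectations. This gives
$r^{2/5}\lesssim1+\log(1/\nu_N(\A))$, which proves the moment bounds.

Next, $\E\|W_N\|_{L^\infty}\lesssim N^\be\sqrt{\log N}$ and
$\|\Ups\|_{L^\infty}\lesssim N^\be\|\Ups\|_{H^\al}$. For the event $\A$ in
\eqref{sup}, we thus get $\ell_N^2\lesssim\log N+\log(1/\nu_N(\A))$. This proves
the first claim in \eqref{sup}. Up to normalization, $d\varrho_N/d\nu_N$ is at
most $1$, and equals $1$ outside $\A$. This proves the second.
\end{proof}

Let $\eta_N$ be the control attaining equality in \eqref{ent} for $\nu_N$
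itself, and let $\Ups_N=\mathfrak I(\eta_N)$. Thus
\begin{equation}\label{rep}
\Law(W-Z_N+\Ups_N)=\nu_N,\qquad\J_N(\eta_N)=m_N\ge-C,\qquad
\E\|\Ups_N\|_{H^\al}^2\le C .
\end{equation}
By Lemma \ref{LEM:tail} and \eqref{Z2}, both $f=\Ups_N$ and $f=P_M\Ups_N$ satisfy
$\|f\|_{\C^{-1/2}}\le\K$. Interpolating $H^1$ between $H^{-1}$ and $H^\al$ gives
$\G(f)\le\K(1+\|\Ups_N\|_{H^\al})^{4/(1+\al)}$. The exponent is less than $2$, so
for any $\K$,
\begin{equation}\label{EG}
\E\big[\K\,\G(\Ups_N)+\K\,\G(P_M\Ups_N)\big]\le C .
\end{equation}
This bound is what replaces the second positivity condition of \cite{Liu}.

\subsection{Proof of Theorem \ref{THM:meas}}
Let $\J(\eta)=\E[j(\Ups)+\frac12\|\eta\|^2]$. Take two families, each of type (a)
or (b), and mark the second with primes. For fixed $N$ and large $N'$, $\eta_N$
is a control at level $N'$. By \eqref{jdiff} and \eqref{EG},
\[
|\J(\eta_N)-m_N|\lesssim N^{-\ta},\qquad
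\lim_{N'\to\infty}\J'_{N'}(\eta_N)=\J(\eta_N).
\]
Since $m'_{N'}\le\J'_{N'}(\eta_N)$, we get $\limsup m'_{N'}\le\liminf m_N$. By
symmetry, both sequences converge to the same finite limit $m$. Then
\eqref{ent} and Pinsker's inequality give
\begin{equation}\label{pins}
\limsup_{N'\to\infty}\|\Law(W-Z'_{N'}+\Ups_N)-\nu'_{N'}\|_{\rm TV}
\le\eps_N:=\sqrt{2(\J(\eta_N)-m)}\to0 .
\end{equation}
Let $\hat\nu_N=\Law(W-Z+\Ups_N)$. By \eqref{Z2}, for continuous $f$ on
$H^{-\be-\eps}$ with $|f|\le1$,
\[
\limsup_{N'\to\infty}\Big|\int f\,d\hat\nu_N-\int f\,d\nu'_{N'}\Big|\le\eps_N .
\]
Hence $\|\hat\nu_{N_1}-\hat\nu_{N_2}\|_{\rm TV}\le\eps_{N_1}+\eps_{N_2}$. So
$\hat\nu_N$ converges in total variation, and $\nu'_{N'}$ converges weakly to the
same limit. Choosing the second family of type (b) identifies the limit as
$\rho$.

By \eqref{Z2} and \eqref{rep}, the measures $\nu_N$ and $\hat\nu_N$ are coupled
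at $H^s$-distance at most $\K N^{-\ta}$. In case (a), they are $o(1)$-close in
total variation to $\varrho_N$ and $\rho$. Gluing with maximal couplings gives
the required pair $(u_{0,N},u_0)$ for each $N$. Drawing the $u_{0,N}$
independently given $u_0$ puts all the pairs on one space. \qed

\medskip
In case (b), $Z_M=P_MZ$ for dyadic $M$, because
$\E[\wick{W^3}|\F_{t_M}]=H_3(P_MW;\varsigma_M)$. Therefore \eqref{pins} also
yields
\begin{equation}\label{TV}
\|(P_M)_*\rho_M-(P_M)_*\rho\|_{\rm TV}\to0\qquad\text{along dyadic }M .
\end{equation}
In particular, each $(P_M)_*\rho$ is absolutely continuous, being the total
variation limit of $(P_M)_*\rho_{M'}$ as $M'\to\infty$.

\subsection{Necessity of the positivity condition}
\begin{proof}[Proof of Proposition \ref{PROP:non}]
Assume again $\jb V(0)=0$, and let $\mathcal V_N(u)=\int V_N(\pi_Nu)dx$. Shifting
$\mu$ by the constant $N^\be z_0$ and using Jensen's inequality, we get
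\[
-\log\int e^{-\mathcal V_N}d\mu
\le(2\pi)^3N^{4\be}\big(\jb V(z_0)+o(1)\big)\le-2cN^{4\be}.
\]
Suppose that $\A=\{\|\pi_Nu\|_{H^{-1/2}}\le R\}$ has $\varrho_N$-measure bounded
below along a subsequence. Then $\nu=\varrho_N(\cdot\,|\A)$ satisfies
\[
\Ent(\nu|\mu)+\int\mathcal V_Nd\nu\le-cN^{4\be}.
\]
As $V$ is bounded below, $\Ent(\nu|\mu)\lesssim N^{4\be}$. By Lemma \ref{LEM:Fo},
$\nu=\Law(W+\Theta)$ with $\Theta=\pi_N\Theta$ and
$\E\|\Theta\|_{H^1}^2\lesssim N^{4\be}$. The definition of $\A$ gives
$\E\|\Theta\|_{H^{-1/2}}^2\lesssim1$. By interpolation,
$\E\|\Theta\|_{L^2}^2\lesssim N^{4\be/3}=o(N^{2\be})$. Since $V\ge V^\ell$ and
$V^\ell$ is Lipschitz,
\[
-c\ge\liminf N^{-4\be}\int\mathcal V_Nd\nu\ge(2\pi)^3\jb{V^\ell}(0).
\]
The right-hand side tends to $0$ as $\ell\to\infty$, a contradiction.
\end{proof}

\section{Replacement of the nonlinearity}

For a probability measure $\nu$ and $F\in L^1(\nu;P_ML^2)$, define
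\[
\dd_M(\nu,F)=\sup_\psi\int\big|\jb{F(u)-\NN_M(u),\psi(P_Mu)}\big|\,d\nu(u).
\]
The supremum is over measurable $\psi:P_ML^2\to P_ML^2$ with
$\|\psi(\cdot)\|_{H^{1/2}}\le1$.

\begin{proposition}\label{PROP:rep}
In cases \textup{(a)} and \textup{(b)}, for dyadic $M\le N^\ta$,
\[
\dd_M\big(\nu_N,P_MU_N'(\pi_N\,\cdot)\big)\lesssim M^{-\ta}.
\]
\end{proposition}

\begin{proof}
Let $u=W-Z_N+\Ups_N$, as in \eqref{rep}, and $\psi=\psi(P_Mu)$. Set
\[
\Theta=\Ups_N-Z,\quad\Theta_M=P_M\Theta,\quad
\varphi=P_MW+\Theta_M,\quad W^\perp=(1-P_M)W .
\]
Both $\psi$ and $\varphi$ are $\F_{t_M}$-measurable. Since
$\varphi=P_Mu+P_M(Z_N-Z)$, Lemma \ref{LEM:tail} and \eqref{Z2} give
$\|\varphi\|_{L^\infty}\le\K M^{\be+\ka}$. They also give
$\|\NN_M(u)-\NN_M(\varphi)\|_{L^2}\le\K M^CN^{-\ta}$.

We have $U_N'(\pi_Nu)=\W_{3,N}+\RR_N(\Ups_N)$ and $\G(\psi)\lesssim M^C$. Apply
\eqref{W2} to each Fourier mode in the range of $P_M$, and use Lemma \ref{LEM:R}
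and \eqref{EG}. We get
\[
\E|\jb{U_N'(\pi_Nu)-\NN_M(u),\psi}|
\le\E|\jb{\W_3+\RR(\Ups_N)-\NN_M(\varphi),\psi}|+CM^CN^{-\ta}.
\]
The last term is acceptable when $M$ is at most a small power of $N$. By the
binomial formula for Hermite polynomials and $\jb{W^\perp,\psi}=0$, the pairing on
the right equals $\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
\mathrm I&=\ld\sum_{j=1}^3\binom3j
\big\langle\wick{(W^\perp)^j},H_{3-j}(\varphi;\varsigma_M)\psi\big\rangle,\\
\mathrm{II}&=\jb{\W_2(1-P_M)\Ups_N,\psi}-\int_{t_M}^\infty\jb{\Pi_t,\psi}\,dt,\\
\mathrm{III}&=3\ld\jb{W,(\Theta^2-\Theta_M^2)\psi}+\ld\jb{\Theta^3-\Theta_M^3,\psi}.
\end{align*}

\noindent\textbf{Term I.} The field $W^\perp$ is independent of $\F_{t_M}$. By
\eqref{conv},
\[
\E[\mathrm I^2|\F_{t_M}]
\lesssim\sum_{j=1}^3M^{2j\be-3}\|H_{3-j}(\varphi;\varsigma_M)\psi\|_{L^2}^2
\le\K M^{6\be+4\ka-3}\le\K M^{-\ta}.
\]

\noindent\textbf{Term II.} By \eqref{mult} and \eqref{W1}, the first part is at
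most $\K\sum_{K>M}K^{1-\al}\|\Ups_N\|_{H^\al}$. By \eqref{Z1}, the second is at
most $\int_{t_M}^\infty\|P_M\Pi_t\|_{H^{-1/2}}dt\le\K M^{-\ta}$.

\smallskip\noindent\textbf{Term III.} Let $S$ be the sum of the norms of $\Theta$
and $\Theta_M$ in $B_3$ and $B_5$. By \eqref{Bp} and \eqref{Z2},
$(1+S)^3\le\K(\G(\Ups_N)+\G(P_M\Ups_N))$. Fix $\be+\ka<r<\frac12$. The function
$f=\Theta-\Theta_M$ has only frequencies above $M$, so
$\|f\|_{B^r_{3,\infty}}+\|f\|_{L^5}\lesssim M^{-\ta}S$. With $g=\Theta+\Theta_M$,
the Leibniz rule and $H^{1/2}\subset L^3$ give
\[
\|fg\psi\|_{B^r_{1,\infty}}
\lesssim\|f\|_{B^r_{3,\infty}}\|g\|_{B^r_{3,\infty}}\|\psi\|_{L^3}
+\|f\|_{L^4}\|g\|_{L^4}\|\psi\|_{H^{1/2}}\lesssim M^{-\ta}S^2 .
\]
Also $|\jb{\Theta^3-\Theta_M^3,\psi}|\lesssim\|f\|_{L^5}S^2\|\psi\|_{L^{5/2}}$.
Hence $|\mathrm{III}|\le\K M^{-\ta}(1+S)^3$.

Taking expectations and using \eqref{rep} and \eqref{EG} completes the proof.
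\end{proof}

\section{Dynamical weak universality}

Fix $T>0$, and let $\|\cdot\|_*$ be the norm of $L^1([0,T];\vec H^{-3})$.

\subsection{On the truncated dynamics}
Equation \eqref{macro}, with $V_N$ or with $U_N$, splits into a linear equation
and a finite-dimensional Langevin equation with a confining energy. It is thus
globally well-posed and preserves its Gibbs measure.

\begin{lemma}\label{LEM:hol}
Let $\vec u$ solve \eqref{macro} with $U_N$ in place of $V_N$ and with data of law
$\vec\nu_N$. For small $\eps>0$, there is $\gamma>0$ such that
$\sup_N\E\|\vec u\|_{C^\gamma([0,T];\vec H^{-\be-\eps})}<\infty$. In case
\textup{(a)}, with probability $1-o(1)$, $\vec u$ agrees on $[0,T]$ with the
solution of \eqref{macro} having the same data and noise.
\end{lemma}

\begin{proof}
By stationarity and Lemma \ref{LEM:tail},
$\E\|\vec u(t)\|^p_{\vec H^{-\be-\eps/2}}\lesssim_p1$. The equation and the same
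lemma give $\E\|\vec u(t)-\vec u(t')\|_{\vec H^{-3}}^p\lesssim_p|t-t'|^{p/2}$.
Interpolation and Kolmogorov's criterion prove the first claim.

By \eqref{sup}, with probability $1-o(1)$, we have
$\|\pi_Nu(t)\|_{L^\infty}\le\frac12\ell_NN^\be$ for all $t\in N^{-8}\Z\cap[0,T]$.
Since $\E\|\pi_N\dt u(t)\|_{L^\infty}^2\lesssim N^6$, we may also assume
$\|\pi_N\dt u\|_{L^2_tL^\infty_x}\le N^{7/2}$. Then $|\pi_Nu|<\ell_NN^\be$ on
$[0,T]\times\T^3$, and $U_N=V_N$ in this range.
\end{proof}

Let $E_M=P_M\vec H^s$, with the norm of $\vec H^s$. Let
$\Phi_{t,t'}:E_M\to E_M$ be the flow, from time $t$ to time $t'$, of
\begin{equation}\label{flow}
\dt^2w+\dt w+Aw+\NN_M(w)=\sqrt2P_M\xi .
\end{equation}
Subtracting $\sqrt2\int_0^tP_M\xi$ from the velocity turns \eqref{flow} into a
random ODE, continuous in time and polynomial in space. Its energy obeys a linear
Gronwall inequality in both time directions. So $\Phi_{t,t'}$ is a
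diffeomorphism, and it depends only on the noise on $[t,t']$.

Let $0<\tau\le1$ with $T/\tau\in\Z$, and $I_k=[k\tau,(k+1)\tau]$. For $\x\in E_M$,
let $\vec w(t')=\Phi_{t,t'}\x$ and $q=a+3\ld H_2(w;\varsigma_M)$, and define
\[
G_t(\x)=\min\Big\{\frac12,\ \max_k\big([q]_{1,I_k\cap[t,T]}
+[w]_{2,I_k\cap[t,T]}\big)\Big\}.
\]
This function depends only on the noise after time $t$. It does not increase
along the flow: $G_{t'}(\Phi_{t,t'}\x)\le G_t(\x)$ for $t\le t'\le T$.

\subsection{Stability estimate}
\begin{lemma}\label{LEM:lip}
There is a deterministic $C_*=C_*(T,\tau)$, independent of $M$, such that $G_t$ is
$C_*$-Lipschitz on $E_M$, and $\|\nabla\Phi_{t,t'}(\x)\|_{E_M\to E_M}\le C_*$
whenever $G_t(\x)<\frac12$ and $t\le t'\le T$.
\end{lemma}

\begin{proof}
Let $G_t(\x)<\frac12$ and $\vec f(t')=\nabla\Phi_{t,t'}(\x)\mathbf h$. On
$J=I_k\cap[t,T]=[t_0,t_1]$,
\[
\vec f=\vec S(\cdot-t_0)\vec f(t_0)-\vec\I_{t_0}P_M(qf),\quad\text{so}\quad
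\|\vec f\|_{\vec X_J}\le C\|\vec f(t_0)\|_{\vec H^s}+\tfrac12\|\vec f\|_{\vec X_J}.
\]
The norm is finite, as $\vec f$ is a $C^1$ curve in $E_M$. Iterating over $k$
with \eqref{lin} gives $\|\vec f\|_{\vec X_J}\le C(T,\tau)\|\mathbf h\|_{\vec H^s}$.
This proves the second claim.

Replacing $\x$ by $\x+r\mathbf h$ changes $w$ by $rf$ and $q$ by $6\ld rwf$, up to
errors $O(r^2)$ in $L^\infty$. By \eqref{semi},
\[
[wf]_{1,J}+[f]_{2,J}\le([w]_{2,J}+[1]_{3,J})\|f\|_{X_J}
\le C(T,\tau)\|\mathbf h\|_{\vec H^s}.
\]
So the upper Dini derivative of $G_t$ at $\x$ in the direction $\mathbf h$ is at
most $C_*\|\mathbf h\|_{\vec H^s}$. Where $G_t=\frac12$, it is at most $0$. Since
$G_t$ is continuous by \eqref{semi}, it is $C_*$-Lipschitz.
\end{proof}

The next proposition is the core of the argument.

\begin{proposition}\label{PROP:comp}
Let $(P_M)_*\nu$ be absolutely continuous and $F\in L^1(\nu;P_ML^2)$. Let
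$\vec u$ be a continuous process, adapted to a filtration for which $\xi$ is a
white noise, with $\Law(\vec u(t))\le C_0\vec\nu$ on $[0,T]$. Assume that
$\x(t)=P_M\vec u(t)$ solves \eqref{flow} with $\NN_M(w)$ replaced by $F(u(t))$.
Then, for $0<r\le1$,
\[
\PP\Big(G_0(\x(0))\le\tfrac14,\ \|\x-\Phi_{0,\cdot}\x(0)\|_*>r\Big)
\le C(T,\tau)\,C_0\,r^{-1}\dd_M(\nu,F).
\]
\end{proposition}

\begin{proof}
Write $\dd=\dd_M(\nu,F)$ and $R(t)=F(u(t))-\NN_M(u(t))$. Let $\nabla_2$ be the
$L^2$-gradient in the velocity variable. Velocities in $E_M$ are measured in
$H^{-1/2}$, so $\|\nabla_2g\|_{H^{1/2}}$ is at most the norm of the differential
of $g$.

\smallskip\noindent\textbf{Step 1: A fixed-time bound.} Let $\psi_t\in P_ML^2$ be a
measurable function of $\x(t)$ and of the noise after time $t$, with
$\|\psi_t\|_{H^{1/2}}\le C_*$. That noise is independent of $\vec u(t)$. Bound
$\Law(\vec u(t))$ by $C_0\,\nu\otimes\mu_0$, and integrate first in $u$, with the
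noise and the velocity frozen. This gives
\begin{equation}\label{fixed}
\E|\jb{R(t),\psi_t}|\le C_0C_*\dd .
\end{equation}
Also, for fixed $t'$, the chain rule for the random ODE shows that
$t\mapsto\Phi_{t,t'}\x(t)$ is absolutely continuous, with
\begin{equation}\label{AG}
\frac d{dt}\Phi_{t,t'}\x(t)=-\nabla\Phi_{t,t'}(\x(t))\,(0,R(t)).
\end{equation}
This is the Alekseev-Gr\"obner formula.

\smallskip\noindent\textbf{Step 2: The curve stays in $\{G_t<\frac12\}$.} By
Rademacher's theorem, $G_t$ is differentiable almost everywhere. The variable
$\x(t)$ has a density and is independent of $G_t$. By Fubini's theorem, almost
surely, $G_t$ is differentiable at $\x(t)$ for almost every $t$.

Put $\z(t)=\Phi_{t,T}\x(t)$, $g_t=G_t\circ\Phi_{t,T}^{-1}$ and
$\gamma(t)=G_t(\x(t))=g_t(\z(t))$. The function $g_t$ is non-increasing in $t$,
and locally Lipschitz uniformly in $t$. For $t<t'$,
\[
\gamma(t')-\gamma(t)\le g_t(\z(t'))-g_t(\z(t)).
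\]
Hence $\gamma(t)-C\int_0^t|\dot\z|$ is non-increasing for some random $C$. So
$\gamma$ is differentiable almost everywhere, and
$\gamma(t)\le\gamma(0)+\int_0^t\gamma'$. The last display and \eqref{AG} give
$\gamma'(t)\le-\jb{R(t),\nabla_2G_t(\x(t))}$ for almost every $t$. By
\eqref{fixed},
\[
\E\sup_{t\le T}(\gamma(t)-\gamma(0))\le TC_0C_*\dd .
\]
Let $\Omega'=\{\gamma<\frac12\text{ on }[0,T]\}$. By Markov's inequality,
$\{\gamma(0)\le\frac14\}\setminus\Omega'$ has probability at most $4TC_0C_*\dd$.

\smallskip\noindent\textbf{Step 3: Comparison.} Let $\mathbf e$ belong to the real
Fourier basis of $E_M$, normalized in $\vec H^s$. Fix $t'\le T$ and set
\[
\psi_t=\mathbf 1_{\{G_t(\x(t))<1/2\}}\,
\nabla_2\jb{\Phi_{t,t'}(\cdot),\mathbf e}_{\vec H^s}(\x(t)).
\]
By Lemma \ref{LEM:lip}, the bound \eqref{fixed} applies. Integrating \eqref{AG}
over $[0,t']$ gives
\[
\E\big[\mathbf 1_{\Omega'}
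|\jb{\x(t')-\Phi_{0,t'}\x(0),\mathbf e}_{\vec H^s}|\big]
\le\int_0^{t'}\E|\jb{R(t),\psi_t}|\,dt\le TC_0C_*\dd .
\]
Sum over $\mathbf e$ with the summable weights $\jb n^{-3-s}$, where $n$ is the
frequency of $\mathbf e$, and integrate in $t'$. We get
$\E[\mathbf 1_{\Omega'}\|\x-\Phi_{0,\cdot}\x(0)\|_*]\lesssim T^2C_0C_*\dd$.
Markov's inequality completes the proof.
\end{proof}

\subsection{A priori bounds with large probability}
We combine the local theory of \cite{LTzW} with \eqref{tilt} and Bourgain's
invariant measure argument \cite{Bour94}.

\begin{lemma}\label{LEM:apr}
If $\tau$ is small and $\vec u_0$ has law $\vec\rho$ and is independent of $\xi$,
then
\[
\limsup_{M\to\infty}\PP\big(G_0(P_M\vec u_0)>\tfrac18\big)\le2T\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{TV}, we may replace $\vec\rho$ by $\vec\rho_M$. By invariance, it then
suffices to show that $\mathcal B=\{[q]_{1,I_0}+[w]_{2,I_0}>\frac18\}$ has
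probability at most $2\tau^2$.

Consider data $P_M(W+h,u_1)$, where $(W,u_1)$ is the data of $X$ in Lemma
\ref{LEM:LTW}. Write $w=\Psi+v$ with $\Psi=X_M-\ld Y_M$. Then
\[
\vec v=\vec S(\cdot)(P_Mh,0)-\vec\I_0P_M\big(q_0+q_1v+q_2v^2+\ld v^3\big),
\]
where $q_2=3\ld\Psi$ and
\begin{align*}
q_0&=a\Psi-3\ld^2\wick{X_M^2}\,Y_M+3\ld^3X_MY_M^2-\ld^4Y_M^3,\\
q_1&=a+3\ld\big(\wick{X_M^2}-2\ld X_MY_M+\ld^2Y_M^2\big).
\end{align*}
By Lemma \ref{LEM:LTW} and \eqref{semi}, there is $\K=\K(W,u_1,\xi)$ with
$[q_0]_{0,I_0}\le\K$ and $[q_1]_{1,I_0}+[q_2]_{2,I_0}\le\tau^\dl\K$. Let
$R=\tau^{-\dl/4}$, and suppose that $\K\le R$ and $\|h\|_{H^s}\le R$. On a ball of
radius $CR$ in $X_{I_0}$, the right-hand side has Lipschitz constant
$O(\tau^\dl R^2)$, and it is a contraction of this ball. Hence
$\|v\|_{X_{I_0}}\lesssim R$. Since $q=q_1+2q_2v+3\ld v^2$, we get
$[q]_{1,I_0}+[w]_{2,I_0}\lesssim\tau^{\dl/2}$. So $\mathcal B$ does not occur.

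Let $p(u)$ be the probability of $\mathcal B$ over $(u_1,\xi)$ when the initial
position is $P_Mu$. Let $\A=\{p>\tau^2\}$, and assume $\rho_M(\A)>0$. Apply
\eqref{tilt} in case (b), with $N=M$ and $h=\Ups-Z_M$. We have shown that
$p(W+h)\le\PP(\K>R\,|\,W)$ whenever $\|h\|_{H^s}\le R$. For small $\tau$,
$\PP(\K>R)\le\tau^3$, so this conditional probability exceeds $\tau^2$ with
probability at most $\tau$. As $W+h\in\A$ almost surely,
$\PP(\|h\|_{H^s}>R)\ge1-\tau$. Therefore
\[
\tau^{-\dl/2}\lesssim\E\|h\|_{H^s}^2\lesssim1+\log\frac1{\rho_M(\A)} .
\]
So $\rho_M(\A)\le\tau^2$ for small $\tau$, and $\int p\,d\rho_M\le2\tau^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{THM:dyn} and \ref{THM:uniq}}\label{SUB:final}
We now fix $\ta\le1$ as in Proposition \ref{PROP:rep}.

\begin{proof}[Proof of Theorem \ref{THM:dyn}]
We may assume that $\eps$ is small. For continuous $0\le g\le1$, Theorem
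\ref{THM:meas} gives
\[
\E g(\vec u_0)\le R\int g\,d\vec\rho+\sup_N\int_{\{f_N>R\}}f_N\,d\vec\varrho_N .
\]
This extends to Borel sets, so $\Law(\vec u_0)\ll\vec\rho$. Thus, if a sequence
of events in the data and the noise has vanishing probability for data of law
$\vec\rho$, it does so for $\vec u_0$. By \eqref{sup} and uniform integrability,
the same holds for $\vec\nu_N$ of type (a) and $\vec u_{0,N}$.

Fix $\eps_0>0$. By Lemma \ref{LEM:apr}, choose $\tau$ such that
$\mathcal G_M=\{G_0(P_M\vec u_0)\le\frac18\}$ has probability at least $1-\eps_0$
for all large dyadic $M$. Let $\vec w_M(t)=\Phi_{0,t}P_M\vec u_0$. This is the
projection by $P_M$ of the solution of \eqref{trunc}.

\smallskip\noindent\textbf{Step 1: The limiting dynamics.} Apply Propositions
\ref{PROP:rep} and \ref{PROP:comp} in case (b), with a dyadic cutoff
$M'\ge M^{1/\ta}$. For data of law $\vec\rho_{M'}$, we get
\[
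\PP\big(\mathcal G_M\cap\{\|P_M\vec w_{M'}-\vec w_M\|_*>M^{-\ta/2}\}\big)
\lesssim M^{-\ta/2}.
\]
This event depends on the data only through $P_{M'}$. By \eqref{TV}, the bound
holds for data of law $\vec\rho$, up to an error vanishing as $M'\to\infty$. In
the same way, Lemma \ref{LEM:hol} shows that $\vec w_{M'}$ is bounded in
probability in $C^\gamma([0,T];\vec H^{-\be-\eps/2})$. With Lemma \ref{LEM:apr}
and \eqref{interp} below, these facts show that $\vec w_{M'}$ is Cauchy in
probability. Its limit is the canonical solution $\vec u$. Let $M'\to\infty$ and
return to the given data. We find that
$\vec u\in C^\gamma([0,T];\vec H^{-\be-\eps/2})$ almost surely, and
\begin{equation}\label{f1}
\PP\big(\mathcal G_M\cap\{\|P_M\vec u-\vec w_M\|_*>M^{-\ta/2}\}\big)\to0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: The macroscopic dynamics.} Choose dyadic
$M=M(N)\to\infty$ with
\[
M\le N^\ta,\qquad
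M^3\|\vec u_{0,N}-\vec u_0\|_{\vec H^{-1}}\to0\ \text{ in probability}.
\]
In part (ii), take $M\sim N^{\min(\ta,\ta_0/3)}$. With probability $1-o(1)$, we
have $\|P_M(\vec u_{0,N}-\vec u_0)\|_{\vec H^s}\le M^{-1}$. On $\mathcal G_M$, Lemma
\ref{LEM:lip} then gives $G_0\le\frac14$ on the segment from $P_M\vec u_0$ to
$P_M\vec u_{0,N}$, and
\begin{equation}\label{f2}
\|\Phi_{0,\cdot}P_M\vec u_{0,N}-\vec w_M\|_*\le TC_*M^{-1}.
\end{equation}
Next, apply Propositions \ref{PROP:rep} and \ref{PROP:comp} to the stationary
solution in case (a). By Lemma \ref{LEM:hol} and the first paragraph of the
proof,
\begin{equation}\label{f3}
\PP\big(G_0(P_M\vec u_{0,N})\le\tfrac14,\
\|P_M\vec u_N-\Phi_{0,\cdot}P_M\vec u_{0,N}\|_*>M^{-\ta/2}\big)\to0 .
\end{equation}
For the same reasons, $\vec u_N$ is bounded in probability in
$C^\gamma([0,T];\vec H^{-\be-\eps/2})$.

\smallskip\noindent\textbf{Step 3: Conclusion.} We have
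$\|(1-P_M)\vec f\|_*\lesssim M^{-2}\|\vec f\|_{C([0,T];\vec H^{-1})}$. Together
with \eqref{f1}--\eqref{f3}, this gives
\[
\limsup_{N\to\infty}\PP\big(\|\vec u_N-\vec u\|_*>3M^{-\ta/2}\big)\le\eps_0 ,
\]
and $\eps_0$ is arbitrary. By interpolation in space and time, there is
$\ta'=\ta'(\al,\eps)>0$ with
\begin{equation}\label{interp}
\|\vec f\|_{C([0,T];\vec H^{-\be-\eps})}\lesssim
\|\vec f\|_*^{\ta'}\|\vec f\|_{C^\gamma([0,T];\vec H^{-\be-\eps/2})}^{1-\ta'} .
\end{equation}
Hence $M^{\ta\ta'/4}\|\vec u_N-\vec u\|_{C([0,T];\vec H^{-\be-\eps})}\to0$ in
probability. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:uniq}]
Let $M<M'$ be dyadic. A test function $\psi(P_Mu)$ for $\dd_M$ is also one for
$\dd_{M'}$. By Proposition \ref{PROP:rep} in case (b), for large $N$,
\begin{equation}\label{cauchy}
\int|\jb{\NN_{M'}(u)-\NN_M(u),\psi(P_Mu)}|\,d\rho_N\lesssim M^{-\ta}.
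\end{equation}
For continuous $\psi$, this passes to the weak limit $\rho$. It extends to
measurable $\psi$ by almost everywhere approximation and Fatou's lemma. Taking
$\psi$ constant shows that $\NN$ exists. Letting $M'\to\infty$ gives
$\dd_M(\rho,P_M\NN)\lesssim M^{-\ta}$.

Suppose that $\vec u$ solves \eqref{weak}. Proposition \ref{PROP:comp} with
$\nu=\rho$ and Lemma \ref{LEM:apr} give
$\|P_M\vec u-\Phi_{0,\cdot}P_M\vec u(0)\|_*\to0$ in probability. Hence $\vec u$ is
the canonical solution.

Conversely, it suffices to consider data of law $\vec\rho$. Fix a Fourier mode,
and let $\mathcal E_M(\vec u)$ be the supremum over $[0,T]$ of the defect of
$\vec u$ in this mode of the time-integrated form of \eqref{trunc}. By Proposition
\ref{PROP:rep} with constant $\psi$, the stationary solution with cutoff
$M'\ge M^{1/\ta}$ satisfies $\E\mathcal E_M\lesssim M^{-\ta}$. Letting
$M'\to\infty$ and using \eqref{TV}, we get
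$\E\min(1,\mathcal E_M)\lesssim M^{-\ta}$ for the canonical solution. Its
marginals are $\vec\rho$, so letting $M\to\infty$ gives \eqref{weak}.
\end{proof}

\end{document}
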